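\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}
\def\half{{\textstyle\frac12}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\PP{\mathcal{P}}
\def\St{\mathcal{S}}
\def\wick#1{\langle\!\langle #1\rangle\!\rangle}
\def\head#1{\medskip\noindent{\bf #1}}
\def\proof{\smallskip\noindent{\it Proof.} }
\def\qed{\hfill{\bf QED}\medskip}
\begin{document}

\centerline{\LARGE Fermions and Currents for Integrable}
\bigskip
\centerline{\LARGE Chains of Arbitrary Spin.}
\vskip 1.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.}
We construct the fermion-current basis for the isotropic integrable chain of any spin $s$ and prove its completeness, in the sense of expectation values, for any number of sites. Beyond spin $1/2$ the basis was known for $s=1$, where completeness had been checked up to five sites. The generating field is a continuant with fermionic entries. For integer $s$ we take the thermodynamic limit. The fermions then drop out, and all ground state correlation functions are polynomials in $\pi^2$ with rational coefficients.

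\section{Introduction.}

All local correlation functions of the spin-$1/2$ Heisenberg chain are built from one function of two variables \cite{bjmst,ak}. Behind this stand fermions which create the local operators and whose expectation values are determinants \cite{jms1}; see \cite{fu} for a recent approach. The integrable chains of higher spin \cite{krs,tb} are obtained by fusion, but fusing the spin-$1/2$ formulae produces many more functions than can really appear. For spin 1, Jimbo, Miwa and Smirnov \cite{jms2} found suitable generators: a doublet of fermions and a triplet of currents. Babenko and Smirnov \cite{bs} verified by computer that in the isotropic case this basis is complete for intervals of up to five sites. As far as we know, completeness for longer intervals and the form of the basis for $s>1$ have remained open. We settle both questions for the isotropic model.

To explain the problem we need some notation. Let $V_k=\mathrm{Sym}^k\mathbb{C}^2$. A {\it chain} is a product $V_{k_1}\otimes\cdots\otimes V_{k_N}$ with complex inhomogeneities $\xi_j$ and the monodromy matrix
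$$T(x)=L_1(x-\xi_1)\cdots L_N(x-\xi_N),\qquad L(x)=x+\sigma\cdot S .$$
Here $\sigma$ are the Pauli matrices of an auxiliary space $\mathbb{C}^2$, which we call a {\it line}. Let $P$ be the permutation, $P^\pm=\half(1\pm P)$ and $R(x)=x+P$. Then
\begin{align}
R_{12}(x-y)T_1(x)T_2(y)=T_2(y)T_1(x)R_{12}(x-y).\label{rtt}
\end{align}
A {\it state} is a joint eigenvalue $t(x)$ of the operators $\tr T(x)$ which is algebraically simple on the $SU(2)$-invariant subspace. Its left and right eigenvectors define an expectation $\langle\,\cdot\,\rangle$ with $\langle1\rangle=1$.

Put $k=2s$. The {\it string} with centre $u$ consists of $k$ lines with parameters $x_a=u+a-\frac{k+1}2$. The product $T_1(x_1)\cdots T_k(x_k)$ preserves $V_k$, and we write $T^{(k)}(u)$ for its restriction. The object of study is
$$F(u_1,\dots,u_m)=\bigl\langle T^{(k)}(u_1)\otimes\cdots\otimes T^{(k)}(u_m)\bigr\rangle\in\mathrm{End}(V_k^{\otimes m}).$$
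For the homogeneous spin-$s$ chain, $T^{(k)}(\half)$ is proportional to a product of permutations. So $F(\half,\dots,\half)$, divided by its trace, is the density matrix of $m$ neighbouring sites, numbered backwards. Inhomogeneous chains describe in the same way finite temperature at finite Trotter number \cite{ak}.

Theorem 1 below says that $F$ is a state-independent linear function of the averages of fermions and currents, and that for generic $u_i$ none of these averages is superfluous. This is what we mean by completeness. We do not treat the anisotropic model or the twisted operators of \cite{jms2}.

The basis also explains an arithmetic observation. The known ground state correlation functions of the infinite spin-1 chain contain only powers of $\pi^2$ \cite{kns,bs}, while odd zeta values appear for spin $1/2$ \cite{bk,bjmst}. Ribeiro and Kl\"umper \cite{rk} examined the guess that this alternation persists for all spins, and found that it fails for $s=3/2$. Theorem 2 shows that it is correct for every integer spin.

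\section{Fermions and currents.}

This section contains the definitions and two lemmas on continuants. With a state we associate the symmetric polynomial
$$U(x,y)=\langle\tr P^-_{12}T_1(x)T_2(y)\rangle .$$
Its value $U(x,x+1)$ is the quantum determinant. We also need the even function
\begin{align}
\beta(x)=\sum_{n\ge1}(-1)^{n-1}\frac{2n}{n^2-x^2},\qquad
\beta(x)+\beta(x+1)=-\frac1{x(x+1)},\label{beta}
\end{align}
and the combination
\begin{align}
w(x,y)=\beta(x-y)\,t(x)t(y)-\frac{2U(x,y)}{1-(x-y)^2}.\label{w}
\end{align}

\head{Definition 1.} For strings $(x_a)$, $(y_b)$ with centres $u$, $v$, the propagator is the $k\times k$ matrix
$$G_{ab}(u,v)=w(x_a,y_b)-(-1)^{a-b}\beta(u-v)\,t(x_a)t(y_b).$$

By (\ref{beta}), $G_{ab}$ is a combination of $t(x_a)t(y_b)$ and $U(x_a,y_b)$ with coefficients in $\mathbb{Q}(u-v)$.

Write $t_a=t(x_a)$ and $\Delta_a=U(x_a,x_{a+1})$. The continuant $K(t_1,\dots,t_k)$ is the sum of all words obtained from $t_1\cdots t_k$ by replacing some disjoint pairs $t_at_{a+1}$ by $-\Delta_a$. By fusion \cite{krs}, the eigenvalue of $\tr T^{(k)}(u)$ is $\Lambda(u)=K(t_1,\dots,t_k)$.

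\head{Definition 2.} Let $\theta_a(u,z)$, $1\le a\le k$, be anticommuting symbols, linear in $z\in\mathbb{C}^2$. Put
\begin{align*}
&\Theta(u,z)=K(t_1+\theta_1,\dots,t_k+\theta_k),\\
&W(u_1,\dots,u_m)=\wick{\Theta(u_1,z_1)\cdots\Theta(u_m,z_m)}.
\end{align*}
The average is computed by Wick's rule, with no contractions inside one factor $\Theta$ and with
$$\wick{\theta_a(u,z)\theta_b(v,z')}=[z,z']\,G_{ab}(u,v),\qquad [z,z']=\det(z,z').$$

Thus $W$ belongs to the space $\I_{k,m}$ of $SL_2$-invariant polynomials in $z_1,\dots,z_m$ which have degree at most $k$ in each $z_i$.

\head{Definition 3.} Let $\ell_a=\Lambda^{-1}\partial K/\partial t_a$. Let $\Omega$ be the skew matrix with $\Omega_{ab}=\Lambda^{-1}\partial^2K/\partial t_a\partial t_b$ for $a<b$. The fermion and the current are
$$\psi(u,z)=\sum_a\ell_a\theta_a,\qquad j(u,z)=\sum_{a<b}\Omega_{ab}\theta_a\theta_b .$$

They form a doublet and a triplet with respect to $z$. For $k=2$ they are proportional to $\theta_1/t_1+\theta_2/t_2$ and $\theta_1\theta_2$. These are the fields of \cite{jms2,bs}, up to normalization and the convention for normal ordering.

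\head{Lemma 1.} $\Theta=\Lambda\,(1+\psi)\,e^{j}$.

\proof We may take the $t_a$ generic and rescale the lines so that all $\Delta_a=1$. Put $K_{ab}=K(t_{a+1},\dots,t_{b-1})$, with $K_{aa}=0$ and $K_{a,a+1}=1$. Then $A_a=K_{0a}$ and $B_a=K_{a,k+1}$ solve Baxter's equation
\begin{align}
X_{a+1}+X_{a-1}=t_aX_a,\label{bax}
\end{align}
and $\Lambda K_{ab}=A_bB_a-A_aB_b$. For $a_1<\dots<a_r$ the coefficient of $\theta_{a_1}\cdots\theta_{a_r}$ in $\Theta$ is $K_{0a_1}K_{a_1a_2}\cdots K_{a_r,k+1}$.

Set the other $\theta$'s to zero, rename the remaining indices $1,\dots,r$, absorb $B_a^2/\Lambda$ into $\theta_a$, and put $q_a=A_a/B_a$. The coefficient in $\Theta/\Lambda$ becomes $q_1(q_2-q_1)\cdots(q_r-q_{r-1})$. In particular $\ell_a=q_a$ and $\Omega_{ab}=q_a(q_b-q_a)$.

The same coefficient in $(1+\psi)e^j$ is affine in $q_r$. It vanishes at $q_r=q_{r-1}$, because there $\theta_{r-1}$ and $\theta_r$ enter only through their sum. Its slope is the coefficient of $\theta_1\cdots\theta_{r-1}$, because the $q_r$-derivative of $(1+\psi)e^j$ is $(1+\psi)e^j\theta_r$. Induction on $r$ finishes the proof. \qed

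Keep the normalization $\Delta_a=1$. By (\ref{w}), the residue of $G$ at $u=v$ is
\begin{align}
\PP_{ab}=\sgn(a-b)(-1)^{a-b}t_at_b+\delta_{a,b+1}-\delta_{a+1,b}.\label{P}
\end{align}
This is a form of the lattice Virasoro bracket of Faddeev and Takhtajan. Introduce the vector $e_a=(-1)^at_a$.

\head{Lemma 2.} We have
\begin{align*}
&\PP\Omega=-1, &&\PP\ell=-e, &&\Omega e=\ell, &&\ell\cdot e=0 &&(k\text{ even}),\\
&\PP\Omega=-1-e\ell^{T}, &&\PP\ell=0, &&\Omega e=0, &&\ell\cdot e=-1 &&(k\text{ odd}).
\end{align*}

\proof We use the summation by parts for products of two solutions of Baxter's equation which gives the exact forms of \cite{sm}. Let $X,Y$ solve (\ref{bax}), and put $y_a=X_aY_a$, $n_a=\half(X_aY_{a+1}+X_{a+1}Y_a)$. Then
\begin{align}
t_ay_a=n_a+n_{a-1},\qquad t_a(n_a-n_{a-1})-(y_{a+1}-y_{a-1})=0.\label{sq}
\end{align}
Now let $y,n$ be any sequences which obey the first relation and have $y_0=y_{k+1}=0$. The alternating sums telescope:
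\begin{align*}
&(\PP y)_a=t_a(n_a-n_{a-1})-(y_{a+1}-y_{a-1})-\bigl(n_0+(-1)^kn_k\bigr)e_a,\\
&e\cdot y=(-1)^kn_k-n_0 .
\end{align*}
Apply this first to $y_a=\Lambda\ell_a=A_aB_a$, for which $n_0=n_k=\Lambda/2$.

Next take $y_a=\Lambda\Omega_{ac}$. It equals $A_aK_{ac}B_c$ for $a\le c$ and $-A_cK_{ca}B_a$ for $a\ge c$. Here $n_0=n_{c-1}=-n_c=-n_k=\Lambda\ell_c/2$. The first relation (\ref{sq}) holds for all $a$. The second holds for $a\ne c$, and at $a=c$ its left side is $A_cB_{c+1}-A_{c+1}B_c=-\Lambda$. These two applications give all the stated formulae. \qed

Lemma 2 explains the word ``current''. The singular contractions are
$$j(u,z)j(v,z')\sim-\frac{\lfloor s\rfloor\,[z,z']^2}{(u-v)^2}
-\frac{[z,z']\,(z\cdot\partial_{z'})j(v,z')}{u-v},$$
which is the current algebra of $sl_2$ at level $\lfloor s\rfloor$.

\section{Lines of spin 1/2.}

Here we collect the properties of unfused lines. Put $p(x)=\half(1-x^2)\beta(x)$. Then $p(\pm1)=1$, and $p(x)\to\frac14$ as $x\to i\infty$. We rely on the following results of Boos, Jimbo, Miwa, Smirnov and Takeyama \cite[Sections 2.3 and 3.3]{bjmst}, written in matrix form. Their function $\omega$ is $\half-2p$.

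There are $SU(2)$-invariant matrices on $(\mathbb{C}^2)^{\otimes n}$,
$$D_n(\mu_1,\dots,\mu_n)=\sum_MC_M(\mu)\prod_{(i,j)\in M}\bigl(p(\mu_i-\mu_j)-\tfrac14\bigr),$$
where $M$ runs over the partial matchings of $\{1,\dots,n\}$, with these properties.

\smallskip\noindent
1. The $C_M$ are rational functions of the differences $\mu_i-\mu_j$, defined over $\mathbb{Q}$. They are regular at infinity in each variable. Their only poles are simple ones at $\mu_i=\mu_j$, and these cancel in $D_n$. Moreover $C_{(12)\cup M}=\mathcal{X}\,C_M$, where $C_M$ refers to the lines $3,\dots,n$ and the linear operator $\mathcal{X}$ does not depend on $M$.

\smallskip\noindent
2. The exchange $\mu_i\leftrightarrow\mu_{i+1}$ conjugates $D_n$ by $P_{i,i+1}R_{i,i+1}(\mu_i-\mu_{i+1})$.

\smallskip\noindent
3. $D_0=1$, $\tr_1D_n=D_{n-1}$, $\tr P^-D_2=p$, and $D_n\to\half\otimes D_{n-1}$ as $\mu_1\to i\infty$.

\smallskip\noindent
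4. Let $B$ stand for the lines $2,\dots,n$, and $R_{0B}=R_{0n}(\mu_1-\mu_n)\cdots R_{02}(\mu_1-\mu_2)$. Then
\begin{align}
D_n(\mu_1-1,\dots)=\A(\mu_1)D_n(\mu_1,\dots),\qquad
\A X_{1B}=2\tr_0\bigl(R_{0B}X_{0B}P^-_{01}R_{0B}^{-1}\bigr).\label{qkz}
\end{align}

As $\mu_1\to\infty$, $\A$ tends to the involution $X\mapsto\tr_1X-X$.

Replace $p(\mu_i-\mu_j)$ in $D_n$ by independent variables $p_{ij}=p_{ji}$, and call the result $\Phi_n(\mu;p)$. The functions $1$ and $p(\mu-a)$, with the $a$'s distinct modulo $\mathbb{Z}$, are linearly independent over $\mathbb{C}(\mu)$, since their infinite sets of poles are disjoint. Applying this to one variable after another, we transfer properties 2 and 3 to $\Phi_n$, the limit being taken with $p_{1j}\to\frac14$. Equation (\ref{qkz}) transfers too, provided the variables for the shifted and the unshifted line are related as in (\ref{beta}):
\begin{align}
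2x(x+2)\,p(\mu,\nu)+2(x^2-1)\,p(\mu+1,\nu)=(x-1)(x+2),\qquad x=\mu-\nu.\label{pp}
\end{align}
For invariant matrices of unit trace on two lines, (\ref{qkz}) is equivalent to (\ref{pp}). We shall also use the elementary implications
\begin{align}
YP^+_{12}=0\ \Rightarrow\ Y=2(\tr_1Y)P^-_{12},\qquad
P^+_{12}Y=0\ \Rightarrow\ Y=2P^-_{12}\tr_1Y.\label{Y}
\end{align}

The next lemma and the interpolation argument are due to Aufgebauer and Kl\"umper \cite{ak} for the leading eigenvalue of a spin-$1/2$ chain. We need it for all our states.

\head{Lemma 3.} For every state,
\begin{align}
\langle T_1(\mu_1)\cdots T_n(\mu_n)\rangle=\Phi_n(\mu;p)\prod_it(\mu_i),\qquad
p_{ij}=\frac{U(\mu_i,\mu_j)}{t(\mu_i)t(\mu_j)}.\label{fact}
\end{align}

\proof A simple eigenvalue and its eigenvectors depend continuously on the $\xi_j$, so we take the $\xi_j$ generic. Suppose first that all sites have spin $1/2$, and use induction on $n$.

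By property 2, the residue of the right side at $\mu_i=\mu_{i+1}$ equals its own negative. Further exchanges remove the other diagonal poles. So both sides are polynomials in $\mu_1$. By properties 1 and 3, their difference $\delta(\mu_1)$ has degree less than $N$.

Let $\mu=\xi_j+\half$. On a spin-$1/2$ site,
\begin{align}
L_1(-\half)L_0(\half)P^+_{10}=0,\label{zero}
\end{align}
where the indices label lines. Hence $Y=\langle T_1(\mu-1)T_0(\mu)T_B\rangle$ satisfies $YP^+_{10}=0$, and (\ref{Y}) gives $Y=2t(\mu-1)\langle T_0(\mu)T_B\rangle P^-_{01}$. On the other hand, by (\ref{rtt}),
$$\tr_0R_{0B}YR_{0B}^{-1}=t(\mu)\langle T_1(\mu-1)T_B\rangle .$$
So the normalized left side of (\ref{fact}) satisfies (\ref{qkz}) at this $\mu$. The case $n=2$ gives (\ref{pp}), and therefore the right side satisfies (\ref{qkz}) as well. We obtain a square linear system for $\delta$:
\begin{align}
t(\xi_j+\half)\,\delta(\xi_j-\half)=t(\xi_j-\half)\,\A(\xi_j+\half)\,\delta(\xi_j+\half),\qquad 1\le j\le N.\label{sys}
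\end{align}

We show that it is nondegenerate. By \cite{mtv}, for generic $\xi$ every eigenvalue on the invariant subspace comes from monic polynomials $Q,\tilde Q$ of degrees $N/2$ and $N/2+1$:
\begin{align*}
&Q(x-\half)\tilde Q(x+\half)-Q(x+\half)\tilde Q(x-\half)=\textstyle\prod_j(x-\xi_j),\\
&Q(x-1)\tilde Q(x+1)-Q(x+1)\tilde Q(x-1)=t(x).
\end{align*}
The pairs $(Q,\tilde Q\bmod \mathbb{C}Q)$ form an affine space of dimension $N$, and the squared determinant of (\ref{sys}) is a rational function on it. It is enough to find one point where this function is nonzero, for then generic $\xi$ avoid the image of its zero set.

Take $\tilde Q=xQ$, where $Q$ has generic roots $\nu$. The $\xi_j$ are the points $\nu\pm\half$, and $t=2Q(x-1)Q(x+1)$. Since $\A$ is generically invertible, (\ref{sys}) says that $\delta$ vanishes at the $N$ points $\nu\pm1$. Hence $\delta=0$, and the spin-$1/2$ case is proved.

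In a general chain, replace each site $V_{k'}$ at $\xi$ by a string of $k'$ spin-$1/2$ sites centred at $\xi$. Order them so that the singlet of each neighbouring pair is an invariant subspace. If the pair has midpoint $\eta$, it contributes the scalar $(x-\eta)^2-1$ on that subspace. The quotient by all these subspaces is the original chain, with $T(x)$ multiplied by $\prod_\eta(x-\eta)$. Such a factor does not affect (\ref{fact}). So we only have to check that our eigenvalue does not occur on the subspace attached to any $\eta$.

Consider $\tr T^{(r)}$ for the $r$ lines $\eta+1,\eta+2,\dots,\xi+k'/2$, all shifted by $\epsilon$. On the subspace it is $O(\epsilon^r)$. One zero comes from the pair, and $r-1$ come by (\ref{zero}) from the sites lying between the lines. On the quotient it is $\epsilon^{r-1}$ times an operator which is invertible at $\epsilon=0$ for generic inhomogeneities. Indeed, when the other sites go to infinity, this operator becomes proportional to the one-site transfer matrix, which here is the nonzero scalar $\prod_a(x_a-\xi+k'/2)$. The two orders of vanishing differ, as required. \qed

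\head{Lemma 4.} Let the $\mu$'s be distinct and $\mu_{i+1}=\mu_i+1$. Let $\mathcal{W}_i$ be the affine subspace where $p_{i,i+1}=1$ and where $p_{il},p_{i+1,l}$ satisfy (\ref{pp}) for all other $l$. Then $\Phi_nP^+_{i,i+1}=0$ on $\mathcal{W}_i$.

\proof Put $\mu_1=\mu_2$ in (\ref{qkz}). Since $R_{02}(0)=P_{02}$, the right side ends with the factor $P^-_{12}$. Thus $D_n(\mu-1,\mu,\dots)P^+_{12}=0$. Property 2 moves this pair to any position, because $R_{1l}(x)R_{2l}(x+1)$ preserves the symmetric subspace. Linear independence, applied in the other variables $\mu_l$, gives the claim for generic $\mu_l$. The line defined by (\ref{pp}) depends continuously on $x\in\mathbb{C}$, so the claim holds for all distinct $\mu$'s. \qed

The fermionic structure enters through the following relation. Put
$$\partial_{ij}=\bigl(1-(\mu_i-\mu_j)^2\bigr)\,\partial/\partial p_{ij}.$$

\head{Lemma 5.} For distinct $a,b,c,d$,
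$$(\partial_{ab}\partial_{cd}+\partial_{ac}\partial_{bd}+\partial_{ad}\partial_{bc})\Phi_n=0.$$

\proof Call the left side $Z_n$. Let $n=4$, so that $Z_4$ does not depend on $p$. At $\mu_2=\mu_1+1$ we have
$$Z_4=-(\partial_{13}-\partial_{23})(\partial_{14}-\partial_{24})\Phi_4 ,$$
and both derivatives are tangent to $\mathcal{W}_1$. So $Z_4P^+_{12}=0$. Property 3 gives $\tr_1Z_4=0$ for all $\mu$, and (\ref{Y}) yields $Z_4=0$. Since $R(1)=2P^+$, property 2 now gives $P^+_{12}Z_4=0$ at $\mu_2=\mu_1-1$, so $Z_4$ vanishes there too. Exchanging the lines $2,3,4$, we find six zeros $\mu_1=\mu_l\pm1$. But $Z_4=O(\mu_1^2)$, and it has at most three simple poles in $\mu_1$. Hence $Z_4=0$.

Let $n>4$. The derivative of $Z_n$ in any $p_{ij}$ which it may contain is, by properties 1 and 2, a linear image of $Z_{n-2}=0$. So $Z_n$ is a rational function of $\mu$ alone. Bring a line other than $a,b,c,d$ to the first place. Then $Z_n(\mu_1-1)=\A Z_n(\mu_1)$ and $\tr_1Z_n=Z_{n-1}=0$. The leading coefficient of $Z_n$ at $\mu_1=\infty$ therefore equals its own negative, and $Z_n=0$. \qed

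\section{Completeness of the fermion-current basis.}

We can now state the main result.

\head{Theorem 1.} For all $k$ and $m$ there is a unique linear map
$$c(u_1,\dots,u_m):\ \I_{k,m}\to\mathrm{End}(V_k^{\otimes m}),$$
rational in $u$, such that for every state of every chain
\begin{align}
F(u_1,\dots,u_m)=c(u)\,W(u)=c(u)\,\wick{\textstyle\prod_{i=1}^m\Lambda(u_i)\bigl(1+\psi(u_i,z_i)\bigr)e^{j(u_i,z_i)}}.\label{main}
\end{align}
The map $c$ is defined over $\mathbb{Q}$, depends only on the differences $u_i-u_j$, and is regular when none of them is an integer. For generic $u$ it is injective, and the vectors $W(u)$ of all states span $\I_{k,m}$.

\proof Take $n=km$ lines arranged in $m$ strings, with $u_i-u_j\notin\mathbb{Z}$. Let $\Psi$ be $\Phi_n\prod t$, multiplied on both sides by the projector onto $V_k^{\otimes m}$. By Lemma 3 it evaluates to $F$ on every state. We regard it as a polynomial in independent variables: $t$ for single lines, $U$ for pairs within a string, and $G$ for pairs from different strings. Every monomial uses each line exactly once, so we may set all $t=1$.

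By Lemma 4, $\Psi$ vanishes on $\mathcal{W}_a$ whenever $a,a+1$ are neighbours in a string. According to (\ref{pp}), this subspace is given by
$$\Delta_a=1,\qquad\Delta_{a-1}=\Delta_{a+1}=0,\qquad G_{al}+G_{a+1,l}=0\quad(l\text{ in another string}),$$
together with an invertible affine relation between $U_{ab}$ and $U_{a+1,b}$ for each $b\notin\{a-1,\dots,a+2\}$ in the same string. The variables $U_{a,a+2}$ and $U_{a-1,a+1}$ are free.

First we show that $\Psi$ contains no $U_{ab}$ with $b-a\ge2$. Suppose it does, choose $b-a$ minimal, and let $Y=\partial\Psi/\partial U_{ab}$. Along $\mathcal{W}_a$ we can vary $U_{ab}$ either alone, if $b=a+2$, or together with $U_{a+1,b}$, which is absent from $\Psi$. So $Y=0$ on $\mathcal{W}_a$. Now $Y$ does not involve the lines $a,b$, and the only possible restriction on its variables is $\Delta_{a+1}=0$. If $b=a+2$, this gives $Y=0$. Otherwise $Y=\Delta_{a+1}Y'$, where $Y'$ does not involve the lines $a+1,a+2$. On $\mathcal{W}_{a+1}$ the variable $U_{ab}$ and all variables of $Y'$ are free, while $\Delta_{a+1}=1$. So $Y'=0$, a contradiction.

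A monomial of $\Psi$ is thus described by some number $\nu$ of factors $\Delta_a$ and by a matching $M$ whose pairs join different strings. Comparing coefficients on $\mathcal{W}_a$ gives three rules.

\smallskip\noindent
1. Replacing $\Delta_a$ by two unmatched lines changes the sign of the coefficient.

\noindent
2. Moving the end of a pair to an adjacent unmatched line of the same string preserves the coefficient.

\noindent
3. Interchanging two adjacent ends in one string changes its sign.
\smallskip

Let $\sgn M$ be the parity of the number of crossings of $M$. It behaves in the same way under moves 2 and 3. These moves connect all matchings which induce the same multigraph $\Gamma$ on the set of strings. Hence the coefficient has the form $(-1)^\nu\sgn(M)\,c_\Gamma$.

By Wick's rule, the same monomial enters $W$ with the coefficient
$$(-1)^\nu\sgn(M)\,z_\Gamma,\qquad z_\Gamma=\prod_{(i<j)\in\Gamma}[z_i,z_j].$$
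So (\ref{main}) will follow, with Lemma 1, if $z_\Gamma\mapsto c_\Gamma$ defines a linear map. By the fundamental theorems of invariant theory for $SL_2$, the $z_\Gamma$ span $\I_{k,m}$, and their relations are generated by the Pl\"ucker relations. Apply Lemma 5 to four lines in four different strings $i<j<l<r$. Up to a constant, $\partial$ is the derivative in the corresponding $G$. We get
$$c_{\Gamma+(ij)+(lr)}-c_{\Gamma+(il)+(jr)}+c_{\Gamma+(ir)+(jl)}=0,$$
which is the Pl\"ucker relation. This proves that $c$ exists. Its rationality and regularity come from property 1 and Definition 1.

The remaining assertions follow if we find $\dim\I_{k,m}$ states whose matrices $F$ are linearly independent at one point $u$, because they are then independent for generic $u$.

Let $u_i=\lambda^{2i}$ with $\lambda$ large. Given $r_1,\dots,r_m$ between $0$ and $k$, take the spin-$1/2$ chain which has a group of $r_i$ sites with inhomogeneity $u_i-\frac13$ for each $i$. Far from the inhomogeneities,
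$$\frac{\tr T(x)}{\prod(x-\xi_j)}=2+2\sum_{j<l}\frac{S_j\cdot S_l}{(x-\xi_j)(x-\xi_l)}+O\bigl(\max_j|x-\xi_j|^{-3}\bigr).$$
Take $x=u_i+\lambda$ and $x=\lambda^{2i+1}$. This shows that the commutative algebra of transfer matrices has elements tending to the Casimir operator of the $i$-th group, and to that of the first $i$ groups together. Consider the invariant joint eigenvectors $\chi$ of these Casimirs in which the $i$-th group has the maximal spin $r_i/2$. Their joint eigenvalues are simple, so they are limits of states. As polynomials $\chi(z)$, they form a basis of the part of $\I_{k,m}$ of degree $(r_1,\dots,r_m)$.

On a spin-$1/2$ site $j$, the fused matrix $L$ is a scalar multiple of $u_i-\xi_j+\sigma_j\cdot S^{(i)}$, where $S^{(i)}$ acts in the $i$-th auxiliary $V_k$. So, after normalization, $F$ tends to
$$\Bigl\langle\chi\Bigm|\bigotimes_i\prod_{j\in\text{group }i}\bigl(\tfrac13+\sigma_j\cdot S^{(i)}\bigr)\Bigm|\chi\Bigr\rangle .$$
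The $i$-th copy of $\mathrm{End}\,V_k$ contains the spins $0,\dots,k$, of which only those up to $r_i$ occur here. The component of spin $(r_1,\dots,r_m)$ is obtained by substituting null vectors for the $S^{(i)}$. Each $\sigma_j\cdot S^{(i)}$ then becomes the rank one map $v\mapsto[z_i,v]z_i$, so this component is a nonzero multiple of $\chi(z)^2$.

Write $z_i=(1,y_i)$ and order monomials lexicographically, starting from $y_m$. The leading monomial of $\chi$ is $\prod y_i^{n_i}$, where $n_i=J_{i-1}+r_i/2-J_i$ and $J_i$ is the spin of the first $i$ groups. For fixed $r$ these monomials are distinct, so the squares $\chi^2$ are independent. Triangularity in $r$ gives the independence of all the limits, and hence of the matrices $F$ for large $\lambda$. \qed

Call an operator $O$ on $V_k^{\otimes m}$ {\it null} if $\tr OF(u)=0$ for all states. In terms of operators, the theorem reads as follows.

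\head{Corollary 1.} For generic $u$, the space of operators on $V_k^{\otimes m}$ modulo null operators is dual to $\I_{k,m}$. Thus it is the space of $SL_2$-invariant combinations of products of $m$ fields, the $i$-th of which is a component of $j^n$ with $2n\le k$ or of $\psi j^n$ with $2n+1\le k$, taken at $u_i$.

\medskip
Completeness persists at coinciding points. Put $u_l=u+l\epsilon$ in (\ref{main}). The left side is regular at $\epsilon=0$, so it equals there the constant term of the right side.

\head{Corollary 2.} The entries of $F(u,\dots,u)$ are linear combinations of finitely many Laurent coefficients in $\epsilon$ of the fermion-current averages $W(u+\epsilon,\dots,u+m\epsilon)$. The weights are rational numbers which do not depend on the chain or the state.

\section{Thermodynamic limit.}

From now on $s$ is a positive integer, and the chain has $N=2n$ sites of spin $s$ with $\xi_j=0$. Up to a constant, the logarithmic derivative of $\tr T^{(k)}$ at $\half$ is the Takhtajan--Babujian Hamiltonian
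$$H=\sum_{j=1}^N\sum_{J=1}^k2\bigl(1+\tfrac12+\dots+\tfrac1J\bigr)P^{(J)}_{j,j+1},$$
where $P^{(J)}$ projects onto total spin $J$. We have to find the limits of $t$ and $w$ in its ground state. We use the fusion hierarchy, as in \cite{kp}, and prove the analytic properties which that method requires.

Let $c$ run over $-\frac{a-1}2,\dots,\frac{a-1}2$. On the spin-$J$ component of $V_a\otimes V_k$ the fused matrix is \cite{krs}
$$L^{(a)}(u)=\prod_c(u+c+s)\prod_{l=J+1}^{(a+k)/2}\frac{u-\half-l}{u-\half+l}.$$
With $\kappa=s+\half$, this gives $L^{(a)}(u)^*=L^{(a)}(\bar u)$ and
\begin{align}
L^{(a)}(\half+u)L^{(a)}(\half-u)=\prod_c\bigl(\kappa^2-(u+c)^2\bigr),\qquad L^{(k+1)}(0)=0.\label{unit}
\end{align}
The even function
$$\varphi(x)=2\prod_\pm\frac{\Gamma\bigl(\frac{\kappa\pm x}2+\frac34\bigr)}{\Gamma\bigl(\frac{\kappa\pm x}2+\frac14\bigr)}$$
has no zeros or poles for $|\mathrm{Re}\,x|<s+1$, and $\varphi(x-\half)\varphi(x+\half)=\kappa^2-x^2$. Divide $T(x)$ by $(i\varphi(x))^N$. This preserves (\ref{main}) and makes all $\Delta_a=1$. The eigenvalues $\tau_a$ of $\tr T^{(a)}$ then tend to $a+1$ at $\pm i\infty$ and satisfy
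\begin{align}
&\tau_a(u-\half)\tau_a(u+\half)=1+\tau_{a-1}(u)\tau_{a+1}(u),\label{T1}\\
&t\bigl(u\pm\tfrac{a+1}2\bigr)\tau_a(u)=\tau_{a+1}(u\pm\half)+\tau_{a-1}(u\mp\half).\label{T2}
\end{align}

Let $\St$ be the strip $|\mathrm{Re}\,u|\le\half$, and let $a\le k+1$. By (\ref{unit}), $T^{(a)}$ is unitary on the right edge of $\St$. The identity $\bar\sigma=-\sigma^y\sigma\sigma^y$ shows that the entries of $T^{(a)}(-\bar u)$ are, up to sign and order, the adjoints of those of $T^{(a)}(u)$. By the three lines theorem,
\begin{align}
\text{the entries of }T^{(a)}(u)\text{ have norm at most }1\text{ in }\St.\label{bd}
\end{align}
It also follows that the transfer matrices are Hermitian on the imaginary axis, and that there the left side of (\ref{T1}) is $|\tau_a(u\pm\half)|^2$.

\head{Lemma 6.} The ground state of $H$ is unique, and it is a state in our sense. Its eigenvalues satisfy $\tau_a\ge0$ on the imaginary axis for $a\le k+1$, and $1\le|\tau_a|\le a+1$ in $\St$ for $a\le k$.

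\proof We use reflection positivity, in the form introduced by Lieb \cite{li}, together with a deformation. Return for a moment to the polynomial normalization. Give the left half of the chain the inhomogeneity $-\alpha$ and the right half $\alpha$, with $0\le\alpha\le\half$. Identify the site $N+1-j$ with the dual of the site $j$. Vectors become matrices $X$ on $V_k^{\otimes n}$, and the spins of the right half act by $X\mapsto-XS_j$. If $M$ is the matrix $T^{(a)}$ of the homogeneous half chain, then
$$(-1)^{an}\tr T^{(a)}(u)\,X=\sum_{p,q}M_{pq}(\alpha+u)\,X\,M_{pq}(\alpha-\bar u)^* .$$
For imaginary $u$ these commuting maps are completely positive.

Sum them for $a=1$ over $u=0,i,\dots,ni$. The sum is irreducible, because a tensor power of an evaluation module of the Yangian is irreducible \cite{cp}. By the Perron--Frobenius theorem for positive maps \cite{eh}, it has a unique positive semidefinite eigenvector $X_\alpha$ of trace one. This eigenvector is positive definite, and its eigenvalue is simple. Uniqueness shows that $X_\alpha$ is $SU(2)$-invariant, continuous in $\alpha$, and an eigenvector of all the maps above. Its eigenvalue $\Lambda_a(u)$ is their spectral radius for imaginary $u$.

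For such $u$ and for $a\le k$, the analogue of (\ref{T1}) is
$$\Lambda_a(u-\half)\Lambda_a(u+\half)=\Bigl|\prod_c\bigl((u+\alpha+c)^2-\kappa^2\bigr)\Bigr|^{N}+\Lambda_{a-1}(u)\Lambda_{a+1}(u)>0 .$$
So $\Lambda_a$ has no zeros on the edges of $\St$. Its degree and leading coefficient are fixed, so the number of its zeros in $\St$ does not depend on $\alpha$. At $\alpha=\half$, (\ref{unit}) shows that $X_\alpha$ is a multiple of the identity and
$$\Lambda_a=(a+1)\prod_c\bigl(\kappa^2-(u+c)^2\bigr)^n .$$
This has no zeros in $\St$. Hence at $\alpha=0$ the function $\tau_a$ has no zeros in $\St$, and $|\tau_a|\ge1$ on the edges. The maximum principle and (\ref{bd}) give the stated bounds.

It remains to compare energies. Let $\tilde\tau_a$ belong to any joint eigenvector. On the imaginary axis $|\tilde\tau_a|\le\tau_a$, so by (\ref{T1}) the function $q=\tilde\tau_k/\tau_k$ satisfies $|q|\le1$ in $\St$. At $u=\half$ we have $|q|=1$, and $q'/q$ is the difference of the two energies. By Hopf's lemma this difference is positive unless $q\equiv1$. In that case (\ref{T1}) gives $\tilde\tau_{k-1}\tilde\tau_{k+1}=\tau_{k-1}\tau_{k+1}$. Together with the inequalities and the limits at infinity, this forces $\tilde\tau_{k-1}=\tau_{k-1}$. Descending in (\ref{T1}) we get $\tilde t=t$, so the eigenvector is $X_0$. \qed

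Put $\gamma=\pi/(k+2)$. Let $\mathcal{E}$ be the $k$-dimensional space of solutions of
$$\frac d{dx}\prod_{l=2}^k\Bigl(\frac d{dx}-i(2l\gamma-\pi)\Bigr)g=0 .$$
All its frequencies lie in $(-\pi,\pi)$. So $g\mapsto\bigl((-1)^ag(a)\bigr)_{a=1}^k$ identifies $\mathcal{E}$ with $\mathbb{C}^k$. Let $E(x)$ be the matrix of the translation $g\mapsto g(\cdot+x)$.

\head{Lemma 7.} As $N\to\infty$, $t(x)\to2\cos\gamma$ for $|\mathrm{Re}\,x|<\kappa$. For $|\mathrm{Re}\,u|,|\mathrm{Re}\,v|<1$ and $u-v\notin\mathbb{Z}$, we have $\Lambda(u)\to1$ and
\begin{align}
G(u,v)\to\frac\pi{\sin\pi(u-v)}\,E(u-v)\,\PP-\beta(u-v)\,ee^T.\label{Glim}
\end{align}
The convergence is locally uniform, and $\PP$, $e$, $\ell$ are taken at $t_a=2\cos\gamma$. Moreover $E(x)e=e$ and $\ell^TE(x)=\ell^T$.

\proof By Lemma 6 and (\ref{T1}), the $\tau_a$ with $a\le k$ are bounded for $|\mathrm{Re}\,u|\le1$, uniformly in $N$. Then (\ref{T2}) with $a\le k-1$ bounds $t$ for $|\mathrm{Re}\,x|\le\kappa$. It is enough to identify the limits of convergent subsequences.

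The entries of $T^{(k+1)}$ obey (\ref{bd}) and have a zero of order $N$ at $u=0$. So they tend to zero inside $\St$. In the limit $\tau_{k+1}=0$, hence $|\tau_k|=1$ on the edges, and $\tau_k\equiv1$. The numbers $d_a=\sin((a+1)\gamma)/\sin\gamma$ satisfy $d_0=d_k=1$ and $d_a^2=1+d_{a-1}d_{a+1}$. Let $\rho$ be the largest of the ratios $\sup_\St|\tau_a|/d_a$, $0\le a\le k$. If it is attained for $0<a<k$, then (\ref{T1}) and the maximum principle give $\rho^2d_a^2\le1+\rho^2(d_a^2-1)$. So $\rho\le1$. The same argument applies to the infima, and $\tau_a\equiv d_a$.

Now we bound $w$. Normalize $R$ by a scalar factor with logarithmic derivative $\beta(x)-1/(1+x)$. Then
$$w(x,y)=\bigl\langle\tr T_1(x)T_2(y)\,(R^{-1}R')_{12}(x-y)\bigr\rangle ,$$
and by (\ref{beta}) the quantum determinant of $R$ is constant. Let $\mathcal{R}(u-v)$ be the product of the matrices $R$ which interchanges $T^{(a)}(u)$ and $T^{(b)}(v)$, and put
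$$w_{ab}(u,v)=\bigl\langle\tr\bigl(T^{(a)}(u)\otimes T^{(b)}(v)\bigr)\mathcal{R}^{-1}\mathcal{R}'\bigr\rangle .$$
This construction is additive with respect to invariant subspaces and quotients of either auxiliary space. It also obeys the Leibniz rule for their tensor products. To see this, differentiate the product $\mathcal{R}$ and use (\ref{rtt}) to make the two spaces of the differentiated factor adjacent. The remaining space then stands at an end and contributes its eigenvalue. Consequently
$$w_{ab}(u,v)=\sum_{c,c'}\frac{\partial\tau_a(u)}{\partial t(u+c)}\,\frac{\partial\tau_b(v)}{\partial t(v+c')}\,w(u+c,v+c').$$
So $w_{ab}$ satisfies the linearizations of (\ref{T1}) and (\ref{T2}) in each argument.

By (\ref{bd}), $w_{ab}$ is bounded uniformly in $N$ for $a,b\le k+1$ and $u,v\in\St$, provided $u-v$ stays at a positive distance from $\half\mathbb{Z}$. The argument used for $t$ divides only by values of $\tau_a$ in $\St$. Applied in $u$ and then in $v$, it bounds $w(x,y)$ for $|\mathrm{Re}\,x|,|\mathrm{Re}\,y|\le\kappa$, with the same proviso. By the maximum principle, the holomorphic functions $w(x,y)\sin\pi(x-y)$ form a normal family.

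Since $w_{k+1,1}\to0$, every limit satisfies
\begin{align}
\sum_{a=1}^{k+1}\sin^2(a\gamma)\,w(u+a-1-s,\,y)=0,\qquad|\mathrm{Re}\,u|<\half.\label{rec}
\end{align}
In the limit $\ell_a=\sin(a\gamma)\sin((a+1)\gamma)/\sin^2\gamma$, and the characteristic polynomial of (\ref{rec}) is proportional to $(1+\zeta)\sum_a\ell_a\zeta^{a-1}$. Its roots are $-1$ and $e^{2il\gamma}$, $2\le l\le k$. So the sequences which solve the recurrence are $(-1)^rg(r)$ with $g\in\mathcal{E}$.

Equation (\ref{rec}) continues $w$ meromorphically in $x$, with simple poles at $x-y=r\in\mathbb{Z}$. The residues solve the recurrence, and thus define some $g\in\mathcal{E}$. The difference
$$w(x,y)-\frac{\pi\,g(x-y)}{\sin\pi(x-y)}$$
is entire in $x$ and solves (\ref{rec}). It is bounded in a vertical strip of width greater than $k$, so by the recurrence it grows at most linearly. It is therefore a polynomial, and it vanishes because $1$ is not a characteristic root.

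In the original domain the residues are fixed by (\ref{w}). They determine $g$, show that it does not depend on $y$, and give $(-1)^{a-b}g(a-b)=\PP_{ab}$. This proves (\ref{Glim}).

Finally, $e$ corresponds to a constant function, so $E(x)e=e$. For any $g\in\mathcal{E}$, the function $\sum_a(-1)^a\ell_ag(a+x)$ lies in $\mathcal{E}$ and has period 1 by the recurrence. Hence it is constant, which means $\ell^TE(x)=\ell^T$. \qed

\head{Theorem 2.} Let $s$ be a positive integer, and let $O$ be a polynomial with rational coefficients in finitely many of the operators $S_j^z,S_j^\pm$. As $N\to\infty$ through even values, the ground state expectation of $O$ converges to an element of $\mathbb{Q}[\pi^2]$.

\proof By Lemma 1 and Wick's rule, the components of $W/\prod\Lambda(u_i)$ are polynomials over $\mathbb{Q}$ in two kinds of expressions. These are the open chains, which join two fermions through several currents, and the closed loops of currents:
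$$\ell^TG(v_1,v_2)\,\Omega\cdots\Omega\,G(v_{r-1},v_r)\,\ell,\qquad
\tr\bigl(G(v_1,v_2)\,\Omega\cdots G(v_r,v_1)\,\Omega\bigr).$$
Here the $v$'s are taken from the $u$'s, and consecutive ones are different. By Lemmas 2 and 7, in the limit
$$G\,\Omega=-\frac\pi{\sin\pi x}E(x)+\beta(x)\,e\ell^T,\qquad G\,\ell=-\frac\pi{\sin\pi x}\,e,\qquad x=u-v .$$
The matrices $G\Omega$ preserve the line spanned by $e$, and $\ell\cdot e=0$. So every open chain vanishes. The matrix $e\ell^T$ has zero square and zero trace, and multiplication by $E(x)$ on either side does not change it. So $\beta$ does not contribute to a loop. The translations $E$ around a loop multiply to the identity, and the loop equals
$$k\prod_{l=1}^r\frac{-\pi}{\sin\pi(v_l-v_{l+1})},\qquad v_{r+1}=v_1 .$$
Thus the components of the limit of $W$ are polynomials over $\mathbb{Q}$ in the functions $\pi/\sin\pi(u_i-u_j)$.

Put $u_l=\half+l\epsilon$. The convergence is uniform on a small circle $|\epsilon|=\mathrm{const}$, so the Laurent coefficients of $W$ converge, and their limits lie in $\mathbb{Q}[\pi^2]$. By Corollary 2 the same holds for the entries of $F(\half,\dots,\half)$ in the monomial basis, in which $O$ is a rational matrix. The trace of $F(\half,\dots,\half)$ is $\Lambda(\half)^m$, which tends to 1. \qed

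\end{document}
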